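\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Generating $\Gamma_1(N)$ with a Single Prime Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Overview}

The twists of a modular $L$-function by characters modulo $q$ carry information about the matrices in $\Gamma_0(N)$ with upper left entry $q$. How much the twists determine depends on the group that these matrices generate. In this article we prove that this group contains $\Gamma_1(N)$ for every sufficiently large prime $q$. This settles the prime case of a conjecture of Bettin, Bober, Booker, Conrey, Lee, Molteni, Oliver, Platt and Steiner \cite{B+}. Our method is to take a limit in $\widehat\Z^\times$ of a sequence of counterexamples, and to argue according to whether the limit resembles a rational number.

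\subsection{Matrices with a fixed entry}
For $q$ prime to $N$, let $H_q$ be the subgroup generated by all $\mat abcd\in\Gamma_0(N)$ with $a=q$. Conjecture 3.1 of \cite{B+} asserts that $H_q\supseteq\Gamma_1(N)$ once $q$ is large. The same paper proves this for a density one set of integers and for a density one set of primes \cite[Theorem 3.2]{B+}. That proof needs a fixed shift of $q$ to have divisors in prescribed residue classes, so it leaves an exceptional set. More recently, He and Yan \cite{HY} showed that for fixed $p$ and large $n$ the fractions with denominator $p^n$ represent all admissible cusps of a given unramified finite abelian cover of a modular curve. Our main result concerns the group itself, which is not known in advance to have finite index.

\begin{theorem}\label{main}
For every $N\ge1$ there exists $q_0(N)>N$ such that $H_q\supseteq\Gamma_1(N)$ for all primes $q\ge q_0(N)$.
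\end{theorem}

Suppose that a sequence of counterexamples converges to $\xi\in\widehat\Z^\times$. The orbits of $H_q$ on primitive vectors are stable under the group generated by $\mat1101$ and $\mat10N1$, and also under a second copy of this group twisted by $q$. When $\xi$ is far from the rationals, we use the two actions together to shorten almost every vector. This bounds the index of $H_q$. When $\xi$ is close to a rational number, we instead compare $q$ with that number at a prime $\ell$ where they differ. This produces an extra symmetry with denominator $\ell$, which forces $H_q$ to be a congruence subgroup. The same comparison, applied to two counterexamples, finishes the first case.

\subsection{Converse theorems and modular symbols}
Weil's converse theorem \cite{Weil} characterizes modular forms by the functional equations of their twists. A single, specially chosen, prime modulus suffices in the presence of an Euler product \cite{DPZ}. See also \cite{BCOZ}. In \cite[Theorem 2.5]{B+} almost any prime is allowed, and the introduction of \cite{B+} conjectures that every large prime works. We obtain this as a corollary.

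Let $f=\sum_{n\ge1}f_ne^{2\pi inz}$ and $g=\sum_{n\ge1}g_ne^{2\pi inz}$ have coefficients of polynomial growth. Let $k\ge1$ and let $\epsilon$ be a character modulo $N$ with $\epsilon(-1)=(-1)^k$. For a character $\chi$ modulo $r$ put
\[\Lambda_f(s,\chi)=(2\pi)^{-s}\,\Gamma\big(s+\tfrac{k-1}2\big)\sum_{n\ge1}\frac{f_n}{n^{s+(k-1)/2}}\sum_{a\bmod r}\chi(a)e^{2\pi ian/r}.\]

\begin{corollary}\label{converse}
Let $q\ge q_0(N)$ be any prime. Suppose that for $r\in\{1,q\}$ and all $\chi$ modulo $r$ the functions $\Lambda_f(s,\chi)$ and $\Lambda_g(s,\bar\chi)$ are entire of finite order, and that
\[\Lambda_f(s,\chi)=i^k\epsilon(r)\overline{\chi(-N)}(Nr^2)^{\frac12-s}\Lambda_g(1-s,\bar\chi).\]
Then $f\in M_k(\Gamma_1(N))$.
\end{corollary}

Stevens \cite{Stevens} showed that cohomology classes on modular curves are detected by special values whose conductors run through an infinite set of primes. It turns out that one denominator is enough, and that it can be chosen independently of the coefficients.

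\begin{corollary}\label{symbols}
Let $q\ge q_0(N)$ be a prime, let $E$ be any $\Gamma_0(N)$-module, and let $\alpha\in\mathrm{Hom}_{\Gamma_0(N)}(\mathrm{Div}^0(\mathbb P^1(\Q)),E)$. If $\alpha(\{b/q\}-\{\infty\})=0$ for $0\le b<q$, then $\alpha$ maps to zero in $H^1(\Gamma_1(N),E)$.
\end{corollary}

\subsection{Further Remarks}
The proof compares two hypothetical counterexamples, so $q_0(N)$ is ineffective. We do not prove the conjecture of \cite{B+} for composite $q$. Our basic relation needs matrix entries prime to $q$, which is a serious restriction when $q$ has many small prime factors. All of the results above are unconditional.

\section{Some Preliminaries}
In this section we record the relation satisfied by the cosets of $H_q$ and the results that we quote. Put
\[u^+(x)=\mat1x01,\qquad u^-(x)=\mat10x1,\qquad T=u^+(1),\qquad W=u^-(N).\]
The matrices $\gamma$, $\gamma T$ and $W\gamma$ have the same upper left entry, so $T,W\in H_q$. Also $H_1=\langle T,W\rangle$. This settles $N=1$, and from now on $N\ge2$. Implied constants may depend on $N$.

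\subsection{Cosets and elementary matrices}
Let $H\subseteq\SL_2(\Z)$ be a subgroup containing $T$ and $W$. The coset $Hg$ depends only on the bottom row $(c,d)$ of $g$, and we denote it by $[c,d]$. If $g$ has first column $(a,c)$, we put $I(a,c)=\{k\in\Z:HgT^k=Hg\}$. This ideal depends only on the $H$-orbit of $(a,c)$. We call its generator the \emph{width} of $(a,c)$.

\begin{lemma}\label{basic}
Let $q$ be $1$ or a prime not dividing $N$, and assume $H\supseteq H_q$. Let $\mat abcd\in\SL_2(\Z)$ with $ac$ prime to $q$.
\begin{enumerate}
\item If $y$ and $c^*=(c+Nya)/q$ are integers, then $\mat a{qb}{c^*}{d+Nyb}\in[c,qd]$.
\item If $m\mid a$ and $(c',d')=(c,d)+Nk(a,b)$ with $k\in\Z$ and $c'$ prime to $q$, then $[c,qmd]=[c',qmd']$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $G$ in (1) has determinant $1$. If $g$ has bottom row $(c,qd)$, then $Gg^{-1}$ has first column $(q,Ny)$, so it lies in $H_q$. For (2), choose $y$ with $q\mid c+Nya/m$. Apply (1) to $\mat{a/m}bc{md}$ with $y$, and to $\mat{a/m}b{c'}{md'}$ with $y-km$. Both give the same matrix.
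\end{proof}

\begin{lemma}\label{elementary}
Let $A,B,M\ge1$ and let $\gamma=\mat abcd\in\SL_2(\Z)$ satisfy $A\mid b$, $B\mid c$ and $a\equiv1\bmod AB$. Then $\gamma\in\varepsilon\,\Gamma(M)$, where $\varepsilon$ is a product of at most seven matrices $u^+(Ax)$, $u^-(Bx)$ with integers $0\le x<M$.
\end{lemma}
\begin{proof}
After multiplying on the left by some $u^+(Ax)$ we may assume that $a=1+ABz$ is prime to $M$. Modulo $M$ we have $\gamma=u^-(c/a)\,\diag(a,a^{-1})\,u^+(b/a)$. Now take $x=Az$ and $y=B$ in the identity
\begin{equation}\label{torus}
\diag(a,a^{-1})=u^-(-y/a)\,u^+(x)\,u^-(y)\,u^+(-x/a),\qquad a=1+xy.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{commutator}
If $12\mid M$, then $[\Gamma(M),\SL_2(\Z)]\supseteq\Gamma(2M)$.
\end{lemma}
\begin{proof}
By Beyl \cite{Beyl}, the group $H_2(\SL_2(\Z/M),\Z)$ has order at most $2$. The abelianization $\Z/12$ of $\SL_2(\Z)$ factors through $\SL_2(\Z/M)$. The five term exact sequence then shows that $[\Gamma(M),\SL_2(\Z)]$ has index at most $2$ in $\Gamma(M)$. The character $1+M(x_{ij})\mapsto x_{11}+x_{12}+x_{21}\bmod2$ of $\Gamma(M)$ is nontrivial, and it is invariant under conjugation by $T$ and $\mat0{-1}10$. Its kernel is therefore $[\Gamma(M),\SL_2(\Z)]$, and this kernel contains $\Gamma(2M)$.
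\end{proof}

\subsection{Nearly rational elements of $\widehat\Z^\times$}
We use the large sieve and two standard facts about primes. The first is Linnik's theorem in the form \cite[Corollary 18.8]{IK}. It implies that there is a constant $C_0$ such that, for $X\ge2$ and $Z\ge X^{C_0}$, every reduced class to a modulus at most $X$ contains at least $Z^{19/20}$ primes up to $Z$. The second is that there is a constant $0<\eta<1/10$ such that
\begin{equation}\label{gallagher}
\operatorname{Re}\sum_{P<p\le2P}\chi(p)\le\tfrac1{10}\,\#\{P<p\le2P\}
\end{equation}
for all large $P$ and all nonprincipal $\chi$ of modulus at most $P^{4\eta}$. This follows from \cite[Theorem 7]{Gallagher}, because an exceptional zero makes a negative contribution.

\begin{definition}
An element $\xi\in\widehat\Z^\times$ is \emph{nearly rational} if, for arbitrarily large $P$, there are integers $(m,m')\ne(0,0)$ with $|m|,|m'|\le P^\eta$ such that more than two thirds of the primes in $(P,2P]$ divide $m\xi-m'$.
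\end{definition}

This property is unchanged if we replace $\xi$ by $\xi^{-1}$. For a sequence of subgroups of $\SL_2(\Z)$, we write $H_\infty$ for the group of elements that lie in all but finitely many of them.

\section{Limits That Are Not Nearly Rational}\label{generic}
In this section we prove the following bound on the index.

\begin{proposition}\label{finite index}
Suppose that a sequence of primes $q$ converges to $\xi\in\widehat\Z^\times$, and that $\xi$ is not nearly rational. Then the limit $H_\infty$ of the groups $H_q$ has finite index in $\SL_2(\Z)$.
\end{proposition}

\subsection{Positive words}
A \emph{positive word} is a product of nonnegative powers of $T$ and $W$. Acting on columns $(a,c)$, the matrices $T$ and $W$ map the open positive quadrant into $\{c<a\}$ and $\{c>Na\}$ respectively. So $T$ and $W$ generate a free monoid, and distinct positive words map the cone $D=\{0<a<c<Na\}$ to disjoint sets. Let $\|\cdot\|$ be the sum of the absolute values of the entries. The next lemma is a form of Beardon's bound for the critical exponent \cite{Beardon}.

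\begin{lemma}\label{words}
There are $0<\delta<1/2$ and $C>1$ with the following property. For every large integer $r$ there are $L\in[2^r,C^r]$ and a set $\cA$ of at least $L^{1+\delta}$ positive words $\alpha$ with leftmost letter $T$ and $L\le\|\alpha\|\le2L$.
\end{lemma}
\begin{proof}
We have $\|T^iW^j\|\le5Nij$ for $i,j\ge1$. As the harmonic series diverges, there are $J$ and $\delta$ with $\sum_{1\le i,j\le J}\|T^iW^j\|^{-1-\delta}\ge2$. The products $\alpha$ of $r$ such blocks are distinct, have norms in $[2^r,C^r]$, and satisfy $\sum\|\alpha\|^{-1-\delta}\ge2^r$. One of the $O(r)$ dyadic ranges contributes at least $1$.
\end{proof}

Let $R$ be large. Choose $L$ and $\cA$ as in the lemma, with $\log L\gg\log R$ and $L^{500/\eta}\le R^{1/100}$. Put
\[S=L^2R,\qquad P_1=L^{100},\qquad P=P_1^{5/\eta}\le R^{1/100}.\]
Let $\cQ$ be the set of products $pp'$ of two distinct primes in $(P,2P]$ such that $pp'$ divides no $m\xi-m'$ with $0<\max(|m|,|m'|)\le P^\eta$. Modulo one such prime, $\xi$ is congruent to at most one such fraction $m'/m$. Each fraction accounts for at most two thirds of the primes. Hence $|\cQ|\gg(P/\log P)^2$. With $n$ running over the primes in $(P_1,2P_1]$ and $e$ over $\cQ$, define
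\[\nu(c)=\#\{(n,e):ne\mid c\}\Big/\sum_{n,e}\frac1{ne}.\]
The denominator is $\gg(\log R)^{-3}$, and $\nu(c)\ll(\log R)^3$ for $1\le c\le2S$.

\subsection{A bilinear estimate}
The group $\Q/\Z$ is a $\widehat\Z$-module, so $\psi(x)=e^{2\pi i\xi x}$ is a character of $\Q$. The weight $\nu$ supplies a small prime factor, which we use in the manner of K\'atai \cite{Katai}.

\begin{lemma}\label{bilinear}
Let $\theta,\theta'\in\SL_2(\Z)$ have norm $O(L^2)$ and linearly independent bottom rows. For $v\in\Z^2$ write $\theta v=(a,c)$ and $\theta'v=(a',c')$. Let $\Omega$ be a measurable function on $\R^2$, supported in $\|v\|\ll R$, whose supremum and total variation on each line are $O(1)$.
\begin{enumerate}
\item We have $\sum_v\Omega(v)(\nu(c)-1)(\nu(c')-1)\ll R^2L^{-20}$.
\item If $A,B\ll1$ are supported in $(S,2S]$, and $h,h'$ are integers with $0<|h|\le L^8$, then
\[\sum_v\Omega(v)A(c)\nu(c)B(c')\nu(c')\,\psi\Big(\frac{ha}c+\frac{h'a'}{c'}\Big)\ll R^2L^{-20}.\]
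\end{enumerate}
\end{lemma}
\begin{proof}
Write $\theta'\theta^{-1}=\mat{g_1}{g_2}{g}{g_4}$, so that $0<|g|\ll L^4$.

(1) Let $d,d'$ be numbers of the form $ne$. They are prime to $g$, so $v\mapsto(c,c')$ is a bijection modulo $dd'$. The sum of $\Omega$ over the $v$ with $d\mid c$ and $d'\mid c'$ is therefore $(dd')^{-1}\int\Omega+O(Rdd')$. The same holds if $d$ or $d'$ is replaced by $1$. The main terms cancel, and the errors add up to $O(RP^{13})$.

(2) Call the sum $\Sigma$, and write $\lesssim$ for $\ll$ up to a power of $\log R$. We use the variables $c,c'$, which are subject to $c'\equiv g_4c\bmod g$. Since
\[\frac ac=\frac{c'}{gc}-\frac{g_4}g,\qquad\frac{a'}{c'}=\frac{g_1}g-\frac c{gc'},\]
the phase is a constant times $\psi(hc'/gc)\,\psi(-h'c/gc')$. Expand $\nu(c)$ and write $c=ns$, where $s\le2S/P_1$ is a multiple of an element of $\cQ$.

Apply Cauchy's inequality in $(s,c')$, and call the two copies of the inner variable $n$ and $n+k$. The second factor of the phase becomes $\psi(-h'ks/gc')$, which does not involve $n$. A second application of Cauchy's inequality, in $(k,s,c')$, removes it. We get
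\[|\Sigma|^4\lesssim\Big(\frac{S^2}{P_1}\Big)^2S^2\sum_{k,n,n'}\sum_s\Big|\sum_{c'}\Omega^*(c')\,\psi\Big(\frac{c'\varrho}{gs}\Big)\Big|,\qquad\varrho=h\Big(\frac1{n+k}-\frac1n-\frac1{n'+k}+\frac1{n'}\Big).\]
Here $|c'|\ll S$ runs over at most one class modulo $g$. The weight $\Omega^*$ is a product of four values of $\Omega$ or $\bar\Omega$, so it has bounded variation.

We have $\varrho=0$ only if $k=0$ or $n=n'$. These $O(P_1^2)$ triples contribute $O(S^2P_1)$ to the multiple sum. Otherwise $\varrho=r/r'$ with $0<|r|\ll P_1^4$ and $0<r'\ll P_1^4$. Let $y$ be the residue of $\xi r$ modulo $r's$ of least absolute value. An element of $\cQ$ divides $r\xi-y$, so $|y|>P^\eta=P_1^5$. By partial summation the sum over $c'$ is $\ll r's/|y|\ll S/P_1^2$. These triples therefore contribute $O(S^2)$. It follows that $|\Sigma|\lesssim S^2P_1^{-1/4}=R^2L^{-21}$.
\end{proof}

\subsection{Linking two scales}
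Fix a smooth function $\rho\ge0$ with compact support in $D$ and $\int\rho=1$. Put $\rho_R(v)=R^{-2}\rho(v/R)$. A \emph{link} is a pair of primitive vectors $v,v'$ in the supports of $\rho_R,\rho_{R/2}$ respectively, together with positive words $\theta,\theta'$, such that
\[\theta v=(a,c),\qquad\theta'v'=(a',c),\qquad a'\equiv\xi a\bmod c,\]
and such that $c\le R^2$ is a multiple of an element of $\cQ$. We call $c$ its \emph{denominator}.

\begin{lemma}\label{links}
There is $\kappa>0$ such that, for large $R$, the links can be given nonnegative weights with the following properties.
\begin{enumerate}
\item If $\mu(v)\rho_R(v)$ is the total weight of the links at $v$, then $\sum_{v\text{ primitive}}\rho_R(v)|\mu(v)-1|\ll R^{-\kappa}$.
\item For each $v$ and each prime $p>P$, the links at $v$ with denominator divisible by $p$ have total weight $O(R^{-\kappa}\rho_R(v))$.
\end{enumerate}
The same statements hold for $v'$ and $\rho_{R/2}$.
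\end{lemma}
\begin{proof}
Let $R'$ be $R$ or $R/2$. We only use words $\theta=W^k\alpha$ with $\alpha\in\cA$ and $k\ge1$. For $v$ in the support of $\rho_{R'}$ write $\theta v=(a_\theta,c_\theta)$. Then $a_\theta\asymp LR$ does not depend on $k$. Put
\[\omega_\theta(v)=\frac{Na_\theta}{S|\cA|}\,\mathbf 1_{(S,2S]}(c_\theta)\ll\frac1{L|\cA|}.\]
Only $k\asymp L$ contribute, so there are $O(L|\cA|)$ relevant words, all of norm $O(L^2)$. Counting the values of $k$ gives $\sum_\theta\omega_\theta(v)=1+O(1/L)$. Distinct words of this form have independent bottom rows. Indeed, otherwise one would be $T^j$ times the other with $j>0$, while both begin with $W$.

Let $F_{R'}(z)=\sum_\theta(\omega_\theta\rho_{R'})(\theta^{-1}z)$. This sum has at most one nonzero term, and $F_{R'}(a,c)$ vanishes unless $0<a<c$. For $c\in(S,2S]$ let $\phi_{R'}(x,c)$ be the function of period $1$ in $x$ that equals $cS\,F_{R'}(cx,c)$ on $[0,1]$. It is $O(L^3/|\cA|)$, and its derivative in $x$ is $O(L^6)$. By Lemma \ref{words},
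\begin{equation}\label{spread}
\sup\omega_\theta\cdot\sup\phi_{R'}\ll L^2/|\cA|^2\le L^{-2\delta}.
\end{equation}

We claim that $\int_0^1\phi_{R'}(x,c)\,dx=1+O(1/L)$. This integral is the average over $\alpha\in\cA$ of $\sum_kJ_\alpha(k)$, where
\[J_\alpha(y)=\int Na\,\rho_{R'}\big(\alpha^{-1}(a,c-Nya)\big)\,da.\]
We have $\int J_\alpha(y)\,dy=\int\rho=1$. The substitution $a=c/(Ny+\sigma)$ gives
\[J_\alpha(y)=\frac Nc\int a^3\rho_{R'}\big(a\,\alpha^{-1}(1,\sigma)\big)\,d\sigma.\]
Here $\sigma$ runs over the slopes in $\alpha D$, an interval of length $O(L^{-2})$. For fixed $\sigma$ the integrand has variation $O(L^3R)$ in $y$. So $J_\alpha$ has variation $O(1/L)$, and the claim follows.

Give a link made from our words the weight $\nu(c)\,cS\,F_R(a,c)F_{R/2}(a',c)$, and give the other links weight zero. Then
\[\mu(v)=\sum_\theta\omega_\theta(v)\,\nu(c_\theta)\,\phi_{R/2}(\xi a_\theta/c_\theta,c_\theta).\]
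The bottom rows of two distinct words have determinant less than $P$ in absolute value. Since $v$ is primitive, a prime $p>P$ divides $c_\theta$ for at most one $\theta$. So (2) follows from \eqref{spread}.

For (1), define $\mu(v)$ by the same formula for imprimitive $v$. By Fej\'er approximation and the claim,
\[\phi_{R/2}(x,c)=1+\sum_{0<|h|\le L^8}A_h(c)e^{2\pi ihx}+O(1/L),\qquad A_h(c)\ll1.\]
Hence $\mu(v)-1=Y(v)+O((\log R)^3/L)$, where $Y=\sum_\theta\omega_\theta X_\theta$ and
\[X_\theta=\nu(c_\theta)-1+\nu(c_\theta)\sum_{0<|h|\le L^8}A_h(c_\theta)\,\psi(ha_\theta/c_\theta).\]
Expand $V=\sum_{v\in\Z^2}\rho_R(v)|Y(v)|^2$ as a sum over pairs of words. By Lemma \ref{bilinear}, a pair of distinct words contributes $O((L|\cA|)^{-2}L^{16}L^{-20})$. All such pairs together contribute $O(L^{-4})$. For the diagonal terms, \eqref{spread} gives $\omega_\theta|X_\theta|\ll L^{-2\delta}(\log R)^3$, and $\sum_\theta\omega_\theta|X_\theta|\le\mu(v)+O((\log R)^3)$. Thus $V\ll L^{-\delta}(1+V^{1/2})$, so $V\ll L^{-\delta}$. Cauchy's inequality gives (1).

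The proof for $v'$ is the same, with $R$ and $R/2$ interchanged and $\xi$ replaced by $\xi^{-1}$. This does not change $\cQ$.
\end{proof}

\subsection{Proof of Proposition \ref{finite index}}
For each primitive $v=(a,c)$ with positive entries, fix $g_v=\mat abcd\in\SL_2(\Z)$ with $\|g_v\|\ll\|v\|$. We form a graph with two vertices $(v,0)$ and $(v,1)$ for each $v$. To these we attach the $H_q$-cosets $[c,d]$ and $[c,qd]$ respectively. An oriented edge will have a label $(A,B)\in\Q^2$, independent of $q$, such that for all large $q$ in our sequence
\begin{equation}\label{label}
(\text{coset at the end})=(\text{coset at the start})\,T^{Aq+B},\qquad Aq+B\in\Z.
\end{equation}
There are two kinds of edges.
\begin{itemize}
\item For a positive word $\theta$ we have $g_{\theta v}=\theta g_vT^k$ with $k\in\Z$. Join $(v,0)$ to $(\theta v,0)$ with label $(0,k)$, and $(v,1)$ to $(\theta v,1)$ with label $(k,0)$. The second case of \eqref{label} follows from Lemma \ref{basic}(2), applied one letter at a time.
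\item If $a'\equiv\xi a\bmod c$, join $((a,c),0)$ to $((a',c),1)$ with label $(d'/c,-d/c)$. Here $d,d'$ are the lower right entries of the chosen matrices, so $d\equiv\xi d'\bmod c$.
\end{itemize}
Labels add along paths. Call a component \emph{thick} if the labels of its closed paths span $\Q^2$. We first show that thick components contain a positive proportion of the vertices.

The vertices of \emph{level} $j$ are the $(v,j\bmod2)$ with $v$ in the support of $\rho_{2^j}$. Give such a vertex the mass $\frac{\pi^2}6\rho_{2^j}(v)$, so that the total mass of level $j$ tends to $1$. Apply Lemma \ref{links} with $R=2^j$, using $\xi$ for even $j$ and $\xi^{-1}$ for odd $j$. Each link gives a path from level $j$ to level $j-1$ with exactly one edge of the second kind.

Fix a large $j_0$. Call the vertices of level $j_0$ \emph{good}, and call a vertex of level $j>j_0$ good if it is linked to a good vertex of level $j-1$. By Lemma \ref{links}(1), the mass of the vertices that are not good increases by at most $O(2^{-\kappa j})$ from level $j-1$ to level $j$. We choose $j_0$ so that this mass never exceeds $1/10$. The good vertices lie in finitely many components.

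Suppose that one of these components is not thick. Choose integers $(m,m')\ne(0,0)$ such that $m'A+mB=0$ for the labels of all its closed paths. Evaluating $m'A+mB$ on paths from a base vertex defines a function $\Pi$ from the component to $\Q$. At a good vertex of level $j$, the denominator of $\Pi$ divides a constant times a product of at most $j$ integers, each at most $4^j$. So it has $O(j^2)$ prime factors.

Along a link with denominator $c$, the function $\Pi$ changes by $\pm(m'-m\xi)d'/c$ modulo $\Z$. For large $j$, the definition of $\cQ$ shows that $c$ has a prime factor $p>P$ that does not divide $m'-m\xi$. This prime divides the denominator of $\Pi$ at one end of the link. By Lemma \ref{links}(2), the links between good vertices of levels $j$ and $j-1$ in this component therefore have total weight $O(j^22^{-\kappa j})$. By Lemma \ref{links}(1), the good vertices of level $j$ outside the thick components have total mass at most $1/10+o(1)$.

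It follows that a single thick component contains $\gg R^2$ vertices $(v,0)$ with $\|v\|\ll R$, for arbitrarily large $R$. Let $(v_0,0)$ be one of them. Take two closed paths at $(v_0,0)$ with independent labels $(A_1,B_1)$ and $(A_2,B_2)$. By \eqref{label} we have $A_1q+B_1,\,A_2q+B_2\in I(v_0)$. Eliminating $q$, we find an integer $w\ge1$ that lies in $I(v_0)$ for all large $q$.

For any $(v,0)$ in the component we have $H_qg_v=H_qg_{v_0}T^{Aq+B}$. As $q\to\xi$, the exponent is eventually congruent modulo $w$ to a fixed $k\in[0,w)$. So $g_vT^{-k}g_{v_0}^{-1}\in H_\infty$. Thus $H_\infty$ has $\gg R^2$ elements of norm at most $R$, for arbitrarily large $R$.

Let $\varphi\in L^2(H_\infty\backslash\SL_2(\R))$ be the indicator function of the image of a small neighborhood of the identity. Unfolding gives
\[\#\{h\in H_\infty:\|h\|\le R\}\ll\int_{\|g\|\ll R}\langle g\varphi,\varphi\rangle\,dg,\]
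and the domain of integration has volume $O(R^2)$. If the index were infinite, this $L^2$ space would have no nonzero invariant vector. By the theorem of Howe and Moore \cite{HM} the integrand would then tend to $0$ at infinity, and the integral would be $o(R^2)$. This contradiction proves the proposition. \qed

\section{Comparing Two Moduli}\label{compare}
In this section we treat two moduli that agree modulo most primes in a dyadic interval. We consider a sequence of data $(H,q_1,q_2,m_1,m_2,P_0)$, and we omit the index from the notation. Each $q_j$ is $1$ or a prime not dividing $N$, the group $H\subseteq\SL_2(\Z)$ contains $H_{q_1}$ and $H_{q_2}$, and the $m_j$ are nonzero integers. Put
\[Q_j=q_jm_j,\qquad t=Q_2-Q_1,\qquad n=|m_1m_2|.\]

\begin{proposition}\label{two moduli}
Assume that $\gcd(Q_1,Q_2)=1$, $t\ne0$, $P_0\to\infty$, $n\le P_0^{2\eta}$, and that more than two thirds of the primes in $(P_0,2P_0]$ divide $t$. Assume also that either
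\begin{itemize}
\item[(a)] $q_2=1$ throughout the sequence, or
\item[(b)] $H$ is a fixed subgroup of finite index.
\end{itemize}
Then $H\supseteq\Gamma_1(N)$ for all but finitely many terms of the sequence.
\end{proposition}

From now on $P$ denotes the largest integer such that $t$ has at least $P^{9/10}$ prime factors up to $P$. Eventually $P\ge P_0$. A sequence of integers is \emph{small} if it is bounded by $\exp((\log P)^C)$ for some constant $C$. A sequence of rational matrices is small if the numerators and denominators of its entries are. A statement about all small objects means that, for each $C$, it holds for all objects within that bound, for all but finitely many terms of our sequence.

Note that $t$ is prime to $Q_1Q_2$. In case (a) we have $2nq_1\ge|t|\ge2^{P^{9/10}}$, so $q_1$ is larger than every small integer.

\subsection{Divisors in residue classes}
The next lemma combines the random subset products of Erd\H os and R\'enyi \cite{ER} with Linnik's use of the large sieve for character nonresidues (see \cite[Chapter 7]{IK}).

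\begin{lemma}\label{divisors}
Let $K\le P_0^{3\eta}$ be even, let $p$ be a small prime, and let $X$ be small. Every unit $x$ modulo $K$ has two distinct lifts $x_1,x_2$ to units modulo $Kp$ with the following property. Each reduced class to a modulus at most $X$ contains a small prime $a\nmid tKpQ_1Q_2$ such that, for all $x$, for $j=1,2$, and for all units $y$ modulo $a$, there is a small positive divisor $e$ of $t$ with
\[e\equiv x_j\bmod Kp,\qquad e\equiv y\bmod a.\]
\end{lemma}
\begin{proof}
We begin with a general remark. Let $Q$ be large, and let $\cP$ be a set of at least $(\log Q)^3$ primes. Consider at most $Q^2$ Dirichlet characters, each with real part at most $2/3$ on average over $\cP$. Choose $k=\lceil100\log Q\rceil$ elements $p_i$ of $\cP$ independently at random. The mean of $\prod_i|(1+\chi(p_i))/2|^2$ is at most $(5/6)^k$. So we may choose distinct $p_i$ with $\prod_i|(1+\chi(p_i))/2|\le Q^{-3}$ for all of our characters. In other words, each of them has average at most $Q^{-3}$ in absolute value over the divisors of $\prod_ip_i$.

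Next we find a small divisor $f$ of $t$, prime to $Kp$, such that each unit class modulo $K$ contains two divisors of $f$ that are incongruent modulo $Kp$. Let $\cP_0$ be the set of primes in $(P_0,2P_0]$ that divide $t$. By \eqref{gallagher}, the remark applies with $Q=P_0$ to all nonprincipal characters of modulus at most $P_0^{4\eta}$, even after three primes are removed from $\cP_0$. If $p\le P_0^\eta$, we obtain an $f$ whose divisors cover all units modulo $Kp$. This is enough, because $K$ is even. If $p>P_0^\eta$, some class modulo $K$ contains more than $1+P_0/Kp$ primes of $\cP_0\setminus\{p\}$. Two of them are incongruent modulo $Kp$. We multiply these two by a product of other primes of $\cP_0\setminus\{p\}$ whose divisors cover the units modulo $K$.

Put $M=Kpf$, $Z=(PMX)^{C}$ and $Q=MZ$, with a large constant $C$. Let $\cP$ be the set of primes up to $P$ that divide $t$ but not $M$, so $|\cP|\ge P^{9/10}/2$. Call a primitive character of conductor at most $Q$ \emph{exceptional} if its sum over $\cP$ exceeds $|\cP|/2$ in absolute value. Apply the large sieve to the $r$-th power of this sum, where $r=\lceil2\log Q/\log P\rceil\le(\log P)^{O(1)}$. The number of exceptional characters is at most
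\[\frac{(P^r+Q^2)\,r!\,|\cP|^r}{(|\cP|/2)^{2r}}\le2(8rP^{1/10})^r\le P^{r/9}\le Z^{1/2}.\]
Apply the remark to $\cP$ and the nonexceptional characters. Let $e_0$ be the most frequent class modulo $M$ among the divisors of the resulting product $\prod_ip_i$.

A reduced class to a modulus at most $X$ contains at least $Z^{19/20}$ primes up to $Z$. By the maximality of $P$, fewer than $Z^{9/10}$ of them divide $t$. So one of them, $a$, divides neither $tMQ_1Q_2$ nor the conductor of an exceptional character. By orthogonality modulo $Ma$, the proportion of divisors of $\prod_ip_i$ that are congruent to $e_0$ modulo $M$ and to a given unit modulo $a$ is at least $1/Ma-Q^{-3}>0$. Finally, take $x_j=f_je_0$, where $f_1,f_2$ are the two divisors of $f$ in the class $xe_0^{-1}$ modulo $K$.
\end{proof}

We will use the lemma through the following identity. Let $\mat{na}bcd\in\SL_2(\Z)$ with $ac$ prime to $q_1q_2$ and $n$ prime to $q_1q_2$. Let $e\equiv c\bmod Nna$ be a divisor of $t$. Write $(e,d_e)=(c,d)+Nk(na,b)$. By Lemma \ref{basic}(2) we have $[c,Q_jd]=[e,Q_jd_e]$ for $j=1,2$. Since $Q_2d_e=Q_1d_e+(td_e/e)e$, we obtain
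\begin{equation}\label{rotation}
[c,Q_2d]=[c,Q_1d]\,T^{td_e/e},\qquad\frac{d_e}e=\frac b{na}+\frac1{nae}.
\end{equation}
The condition on $n$ can be dropped. Indeed, the proof of Lemma \ref{basic}(2) for $Q_j$ only needs $na/m_j$ to be prime to $q_j$, and this follows from $\gcd(Q_1,Q_2)=1$.

\subsection{Bounding the widths}

\begin{lemma}\label{widths}
There is a constant $w$, divisible by $2N$, such that $w\in I(a_0,c_0)$ for all primitive $(a_0,c_0)$ with $c_0$ small and $c_0\equiv1\bmod N$.
\end{lemma}
\begin{proof}
This is clear in case (b). In case (a) we show that $w=2N$ works. Write $q=q_1$, $m=m_1$ and $m'=m_2$, so that $t=m'-mq$. Put $K=2Nn$ and $I=I(a_0,c_0)$. After applying powers of $T$ and $W$ we may assume that $c_0$ is prime to $K$. Let $p$ be a small prime. We produce two elements of $I$.

First choose $d$ with $m'da_0\equiv1\bmod c_0$. Then $I$ is the set of $k$ such that $T^k$ fixes $[c_0,Q_2d]$. Lemma \ref{divisors} gives a prime $a$ with $nad\equiv1\bmod c_0$, and divisors $e\equiv e'\equiv c_0\bmod Ka$ of $t$ that are incongruent modulo $Kp$. Comparing \eqref{rotation} for $e$ and $e'$ gives $t(e'-e)/(naee')\in I$. Hence
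\begin{equation}\label{width1}
2Nt\,\frac{e'-e}{Ka}\in I.
\end{equation}

For the second element we use the complementary divisors. Lemma \ref{divisors} gives a prime $c\nmid tKp$ with $-mc\equiv a_0\bmod c_0$ and $c\equiv q\bmod K$. It also gives two divisors $e,e'$ of $t$, congruent modulo $Kc$ but not modulo $Kp$, that satisfy
\[e\equiv1\bmod Nm',\qquad ec_0\equiv1\bmod Nm,\qquad m'ec_0\equiv t\bmod c.\]
These conditions are compatible because $\gcd(m,m')=1$ and $c_0\equiv1\bmod N$. Put
\[A=\frac te,\qquad y=\frac{q-ec}{Nm'},\qquad c^*=\frac{A+mc}{m'}.\]
Then $y$ is an integer, and $t=m'-mq$ gives
\[qc^*=c+NyA,\qquad ec^*=1-Nmy.\]
Both $qc^*$ and $m'c^*$ are integers, so $c^*$ is an integer. We have $ec^*\equiv1\bmod Nm$ and $m'ec^*\equiv t\bmod c$, so $c^*\equiv c_0\bmod Nmc$.

Now fix $d$ with $m'c_0d\equiv1\bmod c$. As $A\equiv m'c_0\bmod c$, there is an integer $b$ with $Ad-bc=1$. By Lemma \ref{basic}(1), the coset $[c,qd]$ contains
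\[T^{-m'}\begin{pmatrix}A&qb\\c^*&d+Nyb\end{pmatrix}=\begin{pmatrix}-mc&-mqd-e\\c^*&d+Nyb\end{pmatrix}.\]
Multiplying on the left by a power of $W$ turns the first column into $(-mc,c_0)$ and does not change the top row. The same construction for $e'$, with the same $d$, gives a matrix in the same coset with the same first column. The two matrices differ on the right by $T^{(e'-e)/mc}$. Since $-mc\equiv a_0\bmod c_0$, we conclude that
\begin{equation}\label{width2}
2Nm'\,\frac{e'-e}{Kc}\in I.
\end{equation}

The fractions in \eqref{width1} and \eqref{width2} are integers prime to $p$. By \eqref{width2} with $p=2$, the width is nonzero and small. So we may take $p$ to be any of its prime factors. As $p$ does not divide both $t$ and $m'$, the $p$-part of the width divides $2N$.
\end{proof}

\subsection{A symmetry with denominator $\ell$}
With the widths under control, we can remove the power of $T$ from \eqref{rotation}.

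\begin{lemma}\label{multiplier}
Let $c\equiv1\bmod N$ be small and prime to $wQ_1Q_2$, and let $D,D'$ be prime to $c$. If $D'\equiv D\bmod w$ and $Q_1D'\equiv Q_2D\bmod c$, then $[c,D']=[c,D]$.
\end{lemma}
\begin{proof}
Adding the same multiple of $c$ to $D$ and $D'$, we may assume that $D=Q_1d$. By Lemma \ref{divisors} with $K=Nwn$, there are a prime $a$ with $nad\equiv1\bmod c$ and a divisor $e\equiv c\bmod Nwna$ of $t$. Then $(e,d_e)\equiv(c,d)\bmod w$. So the exponent $k=td_e/e$ in \eqref{rotation} satisfies $kc\equiv td\bmod w$. Thus $[c,D]=[c,Q_2d-kc]$, and $Q_2d-kc\equiv D'\bmod wc$. Now apply Lemma \ref{widths}.
\end{proof}

Let $\ell\equiv1\bmod w^2$ be a small prime that does not divide $tQ_1Q_2$. Put $s=\mat0{-1}11$ and $H'=s^{-1}Hs$.

\begin{lemma}\label{translation}
For all $x\in(w/\ell)\Z$ and all small $\gamma\in\Gamma(w\ell^4)$ we have $H'u^+(-x)\gamma u^+(x)=H'\gamma$.
\end{lemma}
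\begin{proof}
Fix $\gamma$. Apply Lemma \ref{divisors} with $K=w$, $p=\ell$ and $X=(w\ell)^{10}\|\gamma\|$. Let $x_1\in(0,w\ell)$ be one of the resulting lifts of $1$. Write $\ell x_1=1+Nk$, and let $r_0=(\ell x_1,\ell x_1-N)$ be the bottom row of $WT^ks$. Then $[r_0]=Hs$. Define $0<j<\ell$ by $Q_1jx_1w\equiv-Nt\bmod\ell$, and put $u=u^+(jw/\ell)$. We claim that
\begin{equation}\label{claim}
[r]=[ru]\quad\text{for all primitive rows }r=(c,d)\equiv r_0\bmod w\ell^2\text{ with }|c|\le X.
\end{equation}

Suppose first that $r\equiv r_0\bmod w\ell^2$ and $c=\ell e$, where $e$ is any small divisor of $t$. Then $ru=(c,d+jew)$. We have $Q_1(d+jew)\equiv Q_2d$ modulo $e$, because $e\mid t$. The same congruence holds modulo $\ell$ by the choice of $j$. So $[r]=[ru]$ by Lemma \ref{multiplier}.

For a general $r$ as in \eqref{claim}, Lemma \ref{divisors} gives a matrix $g=\mat abcd$ with $a$ prime, and a small divisor $e\equiv c/\ell\bmod w\ell a$ of $t$. Then $z=(\ell e-c)/a$ is a multiple of $w\ell^2$. The bottom row $r'$ of $u^-(z)g$ is of the kind just treated, and $[r']=[r]$. It remains to see that $[r'u]=[ru]$. The lower right entry of $gu$ is congruent to $Q_2Q_1^{-1}d$ modulo $\ell$, so it is prime to $\ell$. Hence $u^+(i/\ell)gu\in\SL_2(\Z)$ for some integer $i$. This matrix has bottom row $ru$. Multiplying it on the left by
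\[u^+(i/\ell)\,u^-(z)\,u^+(-i/\ell)\]
gives a matrix with bottom row $r'u$. If $\ell\mid i$, the displayed element lies in $\langle T,W\rangle$. Otherwise it equals $g'T^{-z/\ell^2}g'^{-1}$, where $g'\in\SL_2(\Z)$ has first column $(i,\ell)$, so it lies in $H$ by Lemma \ref{widths}. This proves \eqref{claim}.

The matrices $\gamma_i=u^{-i}\gamma u^i$ lie in $\Gamma(w\ell^2)$. For $0\le i<\ell$ the row $r_0\gamma_i$ is covered by \eqref{claim}, and so
\[[r_0]\gamma_i=[r_0\gamma_iu]=[r_0u]\gamma_{i+1}=[r_0]\gamma_{i+1}.\]
Thus $Hs\gamma_i=Hs\gamma$ for $0\le i<\ell$. By Lemma \ref{widths}, both $Hs$ and $Hs\gamma$ are fixed by $T^w$. Every $u^+(x)$ with $x\in(w/\ell)\Z$ has the form $u^iT^{wi'}$ with $0\le i<\ell$, so the lemma follows.
\end{proof}

We now pass from unipotent elements to a torus, as in the work of Mennicke \cite{Mennicke} and Serre \cite{Serre} on the congruence subgroup problem. Say that $x\in\GL_2(\Q)$ \emph{acts trivially} on a subgroup $G\subseteq\SL_2(\Z)$ if $Gx\gamma x^{-1}=G\gamma$ for all $\gamma$ in some $\Gamma(M)$. The elements that act trivially form a group, which is normalized by $G$. We use the same phrase for our sequence $H'$, with $x$, $M$ and $\gamma$ required to be small. These two formal properties remain true.

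\begin{lemma}\label{diagonal}
The group $H'$ contains $u^\pm(N)$. Put $\tau=\diag(\ell,\ell^{-1})$. If $\gamma=\mat abcd\in\SL_2(\Z)$ is small, with $N\mid b$, $N\ell^2\mid c$ and $a\equiv1\bmod N^2\ell^2$, then $H'\tau\gamma\tau^{-1}=H'\gamma$.
\end{lemma}
\begin{proof}
The group $H'$ contains $s^{-1}Ws=u^+(-N)$ and $h=s^{-1}T^{-1}s=\mat0{-1}12$. We have $hu^+(x)h^{-1}=u^-(-x)$. This gives the first statement. With Lemma \ref{translation}, it also shows that $u^\pm(x)$ acts trivially on $H'$ for small $x\in(w/\ell)\Z$. By \eqref{torus} with $x=w$ and $y=(\ell-1)/w$, the element $\tau$ acts trivially, say with level $M$.

By Lemma \ref{elementary} with $A=N$ and $B=N\ell^2$, we can write $\gamma=\varepsilon\gamma'$ with $\gamma'\in\Gamma(M)$ small. Both $\varepsilon$ and $\tau\varepsilon\tau^{-1}$ lie in $\langle u^\pm(N)\rangle$. Hence $H'\tau\gamma\tau^{-1}=H'\tau\gamma'\tau^{-1}=H'\gamma'=H'\gamma$.
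\end{proof}

\subsection{Proof of Proposition \ref{two moduli}}
The prime $\ell$ may grow along the sequence. We now trade $\tau$ for diagonal matrices that are fixed. Let $G=s^{-1}H_\infty s$. Fix a positive multiple $k$ of $w^2$. For $\gamma=\mat abcd$ write $\gamma^{[k]}=\mat a{-b/k}{-kc}d$, the conjugate of $\gamma$ by $\diag(1,-k)$. Let
\[\mathcal S=\Big\{\mat abcd\in\SL_2(\Z):wk\mid b,\ N\mid c,\ a\equiv1+k\bmod w^3k\Big\}.\]
We claim that $G\gamma=G\gamma^{[k]}$ for each fixed $\gamma\in\mathcal S$.

Multiplication on the left by $u^-(N)$ or $u^+(w^2k)$ changes neither $H'\gamma$ nor $H'\gamma^{[k]}$. Write $a=1+kx$, so that $x\equiv1\bmod w^3$ and $a$ is prime to $4x$. By Dirichlet's theorem we may multiply by a power of $u^-(N)$ and assume that $c=Np$, where $p\nmid w$ is a prime with $p\equiv1\bmod4x$. By quadratic reciprocity, $x$ is a nonzero square modulo $p$. So Lemma \ref{divisors} provides a small prime $\ell\nmid tQ_1Q_2$ with
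\[\ell\equiv1\bmod w^3,\qquad\ell^2\equiv x\bmod p.\]
Then $1+k\ell^2\equiv a\bmod w^2kc$. After multiplying by a power of $u^+(w^2k)$ we may assume that $a=1+k\ell^2$. The matrix $\gamma$ is now small, and $wk\mid b$ still holds. Lemma \ref{diagonal} applies to
\[u^-(-c)\gamma=\begin{pmatrix}a&b\\-k\ell^2c&d-bc\end{pmatrix},\]
and the conjugate of this matrix by $\tau$ is $\gamma^{[k]}T^{b/k}$. Thus $H'\gamma=H'\gamma^{[k]}T^{b/k}$. The lower left entry of $s\gamma^{[k]}$ is $a-kc\equiv1\bmod N$, and $w$ divides $b/k$. By Lemma \ref{widths} we may drop the factor $T^{b/k}$. This proves the claim.

Choose an integer $y$ with $k/N+y(1+k)\equiv0\bmod wk$. Then $N\mid y$, and $\gamma_0=u^+(k/N)u^-(N)u^+(y)$ lies in $\mathcal S\cap G$. By the claim $\gamma_0^{[k]}\in G$. For $\gamma\in\Gamma(w^3k)$ we have $\gamma_0\gamma\in\mathcal S$, and therefore $G\gamma=G\gamma^{[k]}$. So $\diag(1,-k)$ acts trivially on $G$.

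Taking ratios for different $k$, we see that $\diag(r,1)$ acts trivially for every positive $r\in\Q$. Its commutators with $u^\pm(N)\in G$ also act trivially. These are $u^+(N(r-1))$ and $u^-(N(r^{-1}-1))$. In particular $u^+(1)$ and $u^-(1)$ act trivially, with a common level $M$ that we may take divisible by $12$. They generate $\SL_2(\Z)$, so $G\supseteq[\Gamma(M),\SL_2(\Z)]$.

By Lemma \ref{commutator}, the groups $G$ and $H_\infty$ contain $\Gamma(2M)$. Lemma \ref{elementary} with $A=1$ and $B=N$ now gives $H_\infty\supseteq\Gamma_1(N)$. Since $\Gamma_1(N)$ is finitely generated, the proposition follows. \qed

\section{Generation and Its Consequences}
In this section we combine the two propositions and deduce the corollaries.

\subsection{Proof of Theorem \ref{main}}
Suppose that $H_q\not\supseteq\Gamma_1(N)$ for infinitely many primes $q\nmid N$. Choose an increasing sequence of them that converges in $\widehat\Z$. Its limit $\xi$ is a unit.

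Assume first that $\xi$ is nearly rational. For a sequence $P_0\to\infty$ we obtain pairs $(m,m')$ as in the definition. We may take $m$ and $m'$ coprime, and both are nonzero because $\xi$ is a unit. For each $P_0$ choose a term $q>P_0$ of our sequence that is congruent to $\xi$ modulo all primes up to $2P_0$. Proposition \ref{two moduli}(a), with $H=H_q$, $Q_1=qm$ and $Q_2=m'$, gives a contradiction.

Now assume that $\xi$ is not nearly rational. By Proposition \ref{finite index} the group $H_\infty$ has finite index. It is finitely generated, so it lies in $H_q$ for all large $q$ in the sequence. Only finitely many subgroups of $\SL_2(\Z)$ contain it. After passing to a subsequence, we may therefore assume that $H_q$ is a fixed group $H$ of finite index. Let $q_1<q_2$ be consecutive terms. Since $q_2-q_1\to0$ in $\widehat\Z$, there is $P_0\to\infty$ such that all primes up to $2P_0$ divide $q_2-q_1$. Proposition \ref{two moduli}(b), with $m_1=m_2=1$, gives a contradiction. \qed

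\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary \ref{converse}]
The functional equations for the moduli $1$ and $q$ imply that $f|_k\gamma=\epsilon(d)f$ for every $\gamma=\mat qbcd\in\Gamma_0(N)$. This is Weil's argument, in the form given in \cite[Lemma 4.1 and the proof of Theorem 2.5]{B+}. The relation extends to $H_q$. By Theorem \ref{main}, $f$ is invariant under $\Gamma_1(N)$. The growth condition on the coefficients gives holomorphy at the cusps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{symbols}]
The class of $\alpha$ is represented by the cocycle $\gamma\mapsto\alpha(\{\gamma0\}-\{0\})$, whose zeros form a subgroup. By equivariance under $T$, we have $\alpha(\{b/q\}-\{0\})=0$ for all $b\in\Z$. If $\gamma$ has top row $(q,b)$, then $\gamma^{-1}0=-b/q$. So the cocycle vanishes on $H_q$, which contains $\Gamma_1(N)$.
\end{proof}

\end{document}
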